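\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\def\E{\mathbf{E}}\def\P{\mathbf{P}}\def\Q{\mathbf{Q}}
\def\F{\mathcal{F}}\def\K{\mathbb{K}}\def\Z{\mathbb{Z}}
\def\<{\langle}\def\>{\rangle}
\def\re{\mathrm{Re}\,}

\begin{document}

\noindent{\LARGE\bf The Critical Correlation for Coexistence in}

\medskip

\noindent{\LARGE\bf Symbiotic Branching}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Symbiotic branching on $\Z^d$, $d\ge3$, is studied for positively correlated noises. A functional of the system is represented through a backward stochastic equation, and this shows that coexistence of the two types is governed by one critical branching rate. That rate is finite if and only if the correlation exceeds $\cos(2\pi/(d+2))$. At this correlation and below it, the types coexist at every branching rate.

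\section{Introduction}

The symbiotic branching model was introduced by Etheridge and Fleischmann \cite{EF04}. Let $\Delta f(x)=(2d)^{-1}\sum_{|y-x|=1}[f(y)-f(x)]$ on $\Z^d$. Given a rate $\gamma>0$ and a correlation $\rho\in[-1,1]$, the model is the non-negative solution $w_t=(u_t,v_t)$ of
\begin{equation}\label{1.1}
\begin{aligned}
du_t(x)&=\Delta u_t(x)\,dt+\sqrt{\gamma u_t(x)v_t(x)}\,dB^1_t(x),\\
dv_t(x)&=\Delta v_t(x)\,dt+\sqrt{\gamma u_t(x)v_t(x)}\,dB^2_t(x).
\end{aligned}
\end{equation}
Here $(B^1(x),B^2(x))$, $x\in\Z^d$, are independent pairs of standard Brownian motions with correlation $\rho$. The model contains the stepping stone model ($\rho=-1$), mutually catalytic branching ($\rho=0$) and the parabolic Anderson model ($\rho=1$, $u_0=v_0$). For a summable initial state, the total masses $U_t=\<u_t,1\>$ and $V_t=\<v_t,1\>$ are non-negative martingales. The types are said to \emph{coexist} if
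\[
\P\{U_\infty V_\infty>0\}>0 .
\]

Dawson and Perkins \cite{DP98} proved that for $\rho=0$ the types coexist exactly when the migration is transient, whatever the value of $\gamma$. D\"oring and Mytnik \cite{DM13} obtained the same dichotomy for negative correlations. Blath \textit{et al} \cite{BDE11} excluded coexistence under recurrent migration for all $|\rho|<1$. The transient case with $\rho>0$ was left open in these works; see also \cite{DM12}. Second moments give coexistence for small $\gamma$, and the parabolic Anderson model \cite{GH07} suggests that coexistence should end at a finite rate. Gl\"ode and Mytnik \cite{GM22} point to this case as the main gap in the long-time theory and treat the endpoint $\rho=1$. For $0<\rho<1$ we know of no earlier proof that a critical rate exists, or that coexistence either fails or persists at large rates.

In this paper we answer these questions. Let $d\ge3$ and $0<\rho\le1$. We prove that there is $\gamma_c(\rho)\in(0,\infty]$ such that, for every summable initial state with $U_0V_0>0$, the types coexist if $\gamma<\gamma_c(\rho)$ and do not coexist if $\gamma>\gamma_c(\rho)$. Moreover,
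\begin{equation}\label{1.2}
\gamma_c(\rho)<\infty\quad\Longleftrightarrow\quad\rho>\cos\frac{2\pi}{d+2}.
\end{equation}
The expected transition therefore takes place for strong correlations only. For $d=4$, for example, the types coexist at every rate if and only if $\rho\le1/2$. We do not decide what happens at $\gamma=\gamma_c(\rho)$ when this number is finite.

The approach resembles that of Li \textit{et al} \cite{LWX05}. They split the martingale part of a superprocess into two orthogonal components. One is absorbed by a backward stochastic equation, and the other leaves a quadratic term of known sign. Conditional log-Laplace equations have recently been applied to persistence in random environments in \cite{CRZ26,HXX26}. For $\rho=1$ the method of \cite{LWX05} applies as it stands, because $u\wedge v$ turns out to be a branching system with immigration in a random environment. For $\rho<1$ we have no conditioning that restores the branching property, but there is a similar splitting in averaged form. The noise of a system with rate $\gamma'>\gamma$ is the sum of orthogonal components with rates $\gamma$ and $\gamma'-\gamma$. The first is cancelled by a backward equation, namely the dual process of Mytnik \cite{M98} and \cite{EF04}. With the usual complex exponential the second gives a term without sign, but with $(1+\zeta)\log(1+\zeta)$ the term has positive real part. This yields monotonicity in $\gamma$, in the spirit of the comparison theorem of Cox \textit{et al} \cite{CFG96}. It also reduces coexistence to a local property of the backward equation.

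That property depends on the exponent
\begin{equation}\label{1.3}
p=\pi/\arccos(-\rho),
\end{equation}
which was identified in \cite{BDE11} as the critical order of moments. The right side of \eqref{1.2} says that $p<1+2/d$. The number $1+2/d$ is familiar from the persistence of stable branching \cite{GW91} and from the integrability of polymer partition functions \cite{JL24}. Those results guided us, but they are not used in the proofs.

Section 2 introduces the harmonic functions of the system. The backward equation and the critical rate are treated in Section 3. In Section 4 we show that the critical rate is finite when $p<1+2/d$. Sections 5 and 6 show that it is infinite when $p>1+2/d$ and when $p=1+2/d$, respectively. The case $\rho=1$ is discussed in Section 7.

\section{Harmonic functions of the system}

We assume $d\ge3$ throughout, and $0<\rho<1$ until Section 7. Let $P_t=e^{t\Delta}$ and let $k_t(x)$ be its kernel. Recall that $k_t(x)\le C(1+t)^{-d/2}$, and that $k_t(x)\ge ct^{-d/2}$ for $t\ge1$ and $|x|\le\sqrt t$. Let $\K=[0,\infty)^2$, and write $|z|=u+v$ for $z=(u,v)\in\K$.

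For bounded initial states, \eqref{1.1} has a weak solution which is unique in law and strong Markov; see \cite{EF04,BDE11}. Since the coefficients grow linearly, $\sup_x\E\sup_{s\le t}|w_s(x)|^n<\infty$ for all $n$ and $t$. For summable initial states put
\[
Y_t=(U_t,V_t),\qquad S_t=U_t+V_t .
\]
Then also $\E\sup_{s\le t}S_s^n<\infty$. The solution started from $(1,1)$ at every site is called the \emph{flat solution}. Its law is translation invariant.

Let $\omega=\arccos(-\rho)$, so that $p=\pi/\omega\in(1,2)$. Define
\[
\Lambda(u,v)=e^{-i\omega/2}u+e^{i\omega/2}v,\qquad h=\re\Lambda^p .
\]
Then $\Lambda$ maps $\K$ onto the cone $\{|\arg|\le\omega/2\}$, and $|\Lambda(z)|\asymp|z|$. Since $e^{-i\omega}+2\rho+e^{i\omega}=0$, holomorphic functions of $\Lambda$ are annihilated by $\partial_u^2+2\rho\partial_u\partial_v+\partial_v^2$. The function $h$ is homogeneous of degree $p$ and vanishes to first order on the two edges of $\K$. Hence, with constants depending only on $\rho$,
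\begin{equation}\label{2.1}
h(z)\asymp uv|z|^{p-2},\qquad h_u^2+2\rho h_uh_v+h_v^2\asymp|\nabla h|^2\asymp|z|^{2p-2}.
\end{equation}
The argument of $e^{\pm i\omega/2}\Lambda^{p-1}$ lies in $[-\pi/2,\pi/2]$. Together with homogeneity this gives
\begin{equation}\label{2.2}
h_u\ge0,\qquad h_v\ge0,\qquad uh_u+vh_v=ph .
\end{equation}

\begin{lemma}\label{l2.1}
Let $Z_s=P_{t-s}w_s(x)$, $0\le s\le t$, for a bounded initial state, or let $Z_s=Y_s$ for a summable one. Suppose $Z_0\ne0$. Then $\Lambda(Z)$ is a time change of planar Brownian motion and never vanishes, and $\Lambda(Z)^q$ is a martingale for every $q>0$. In particular, for stopping times $\sigma\le t$,
\begin{equation}\label{2.3}
\E\{h(w_t(x))\,|\,\F_\sigma\}=h(P_{t-\sigma}w_\sigma(x)),
\end{equation}
and for $1<q<p$,
\begin{equation}\label{2.4}
\E|Z_s|^q\le C_q|Z_0|^q .
\end{equation}
\end{lemma}

\begin{proof}
The coordinates of $Z$ are martingales with a common quadratic variation, and their covariation is $\rho$ times that process. In the first case the quadratic variation is $\gamma\int_0^s\sum_yk_{t-r}(x-y)^2u_r(y)v_r(y)\,dr$. Thus $\Lambda(Z)$ is a conformal martingale, and it avoids the origin because points are polar. So $\Lambda(Z)^q$ is a local martingale, and the moment bounds make it a martingale. Taking $q=p$ gives \eqref{2.3}. For $q<p$ we have $\re\Lambda(z)^q\asymp|z|^q$ on $\K$, which gives \eqref{2.4}. This last bound is due to \cite{BDE11}.
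\end{proof}

\section{The backward equation and the critical rate}

Let $\bar w=(\bar u,\bar v)$ be the flat solution with rate $\gamma$. For fixed $t$, the process $s\mapsto\bar w_{t-s}$ solves the backward version of \eqref{1.1} with terminal value $(1,1)$. We pair it with a summable configuration $w$ through
\[
\zeta(w,\bar w)=\frac12\<u+v,\bar u+\bar v\>+\frac i2\sqrt{\frac{1+\rho}{1-\rho}}\,\<u-v,\bar u-\bar v\>.
\]
Note that $|\zeta|\le C\,\re\zeta$ and $\zeta(w_t,\bar w_0)=S_t$. Let
\[
F(\zeta)=(1+\zeta)\log(1+\zeta),\qquad F''(\zeta)=\frac1{1+\zeta}.
\]

\begin{lemma}\label{l3.1}
Let $w$ be a summable solution with rate $\gamma'\ge0$, independent of $\bar w$. For $0\le r\le t$,
\begin{multline}\label{3.1}
\E F(\zeta(w_r,\bar w_{t-r}))-\E F(\zeta(w_0,\bar w_t))\\
=(1+\rho)(\gamma'-\gamma)\int_0^r\E\,\frac{\<u_sv_s,\bar u_{t-s}\bar v_{t-s}\>}{1+\zeta(w_s,\bar w_{t-s})}\,ds .
\end{multline}
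\end{lemma}

\begin{proof}
The martingale parts of $u+v$ and $u-v$ are orthogonal, with quadratic variations $2(1\pm\rho)\gamma'uv\,ds$. With $\bar w$ frozen, the complex bracket of $\zeta(w_s,\bar w)$ is therefore
\[
\frac{(1+\rho)\gamma'}2\<u_sv_s,(\bar u+\bar v)^2-(\bar u-\bar v)^2\>\,ds=2(1+\rho)\gamma'\<u_sv_s,\bar u\bar v\>\,ds .
\]
Put $H(s,s')=\E F(\zeta(w_s,\bar w_{s'}))$. By It\^o's formula,
\[
\partial_sH=\E\big[F'(\zeta)\,\zeta(\Delta w_s,\bar w_{s'})\big]+(1+\rho)\gamma'\,\E\big[F''(\zeta)\<u_sv_s,\bar u_{s'}\bar v_{s'}\>\big].
\]
The same formula holds for $\partial_{s'}H$, with $\Delta$ acting on $\bar w$ and with $\gamma$ in place of $\gamma'$. By independence and the moment bounds, all these sums are bounded and continuous in every $L^n$, locally uniformly in $(s,s')$. So $H$ is continuously differentiable. The terms containing $\Delta$ agree because $\Delta$ is symmetric. Now differentiate $H(s,t-s)$.
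\end{proof}

For a summable initial state $w$ and rate $\gamma$, the lemma gives
\begin{equation}\label{3.2}
f_t(w):=\E_wF(S_t)=\E\,\re F(\zeta(w,\bar w_t)).
\end{equation}
By \eqref{2.4}, $f_t(w)$ increases to $f(w):=\E_wF(S_\infty)<\infty$. Let $B$ be a pair of Brownian motions with correlation $\rho$, and let $T_\partial$ be its hitting time of $\partial\K$. Put $\Psi(z)=\E_zF(|B_{T_\partial}|)$.

\begin{lemma}\label{l3.2}
We have $f(w)\le\Psi(Y_0)$. The inequality is strict if and only if the types coexist.
\end{lemma}

\begin{proof}
The bound \eqref{2.4} holds also for $B$ stopped at $T_\partial$. Since $F$ is strictly convex on $[0,\infty)$, we get $\Psi(z)>F(|z|)$ in the interior of $\K$, with equality on $\partial\K$. The process $Y$ is $B$ run with a clock which stops no later than $T_\partial$. By the strong Markov property at the final value of that clock,
\[
\Psi(Y_0)-f(w)=\E_w[\Psi(Y_\infty)-F(S_\infty)] .\qedhere
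\]
\end{proof}

The local property mentioned in the introduction concerns
\[
m(t)=\E[\bar u_t(0)\wedge\bar v_t(0)] .
\]

\begin{proposition}\label{p3.1}
{\rm(i)} If $\limsup_{t\to\infty}m(t)>0$, the types coexist for every summable initial state with $U_0V_0>0$.

{\rm(ii)} If $T^{-1}\int_0^Tm(t)\,dt\to0$, they coexist for no summable initial state.
\end{proposition}

\begin{proof}
(i) Suppose first that $u(x)v(x)>0$ at some site $x$. Start $B$ at $w(x)$ and stop it on leaving a small closed disc in the interior of $\K$. Let $w'$ be the configuration $w$ with $w(x)$ replaced by the stopped value, and let $Y_0'$ be its pair of total masses. We apply It\^o's formula to the right side of \eqref{3.2} and use $\re F''(\zeta)\ge c/(1+\re\zeta)$. For some $c(w)>0$ independent of $t$, this gives
\[
\E f_t(w')-f_t(w)\ge c(w)\,\E\,\frac{\bar u_t(x)\bar v_t(x)}{1+\re\zeta(w,\bar w_t)}\ge\frac{c(w)\,m(t)^2}{1+S_0}.
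\]
The last step is the Cauchy--Schwarz inequality with $\E\,\re\zeta(w,\bar w_t)=S_0$. Since $\E f_t(w')\le\E\Psi(Y_0')=\Psi(Y_0)$, we obtain $f(w)<\Psi(Y_0)$, and Lemma \ref{l3.2} applies. If only $U_0V_0>0$, then $\E h(w_1(0))>0$ by \eqref{2.3}. So $u_1(0)v_1(0)>0$ with positive probability, and we use the Markov property.

(ii) Apply \eqref{3.1} with $\gamma'=0$, so that $w_s=P_sw$. Use $|1+\zeta|\ge|w_s(x)||\bar w(x)|/2$ for each $x$, and $uv/(u+v)\le u\wedge v$. We get
\[
|f_t(P_Tw)-f_{t+T}(w)|\le C\gamma S_0\int_t^{t+T}m(s)\,ds .
\]
The right side tends to zero along a sequence $t\to\infty$. Hence $f(P_Tw)=f(w)$ for every $T$.

Fix $q\in(1,p)$. We have $|F'(\zeta)|\le C(1+|\zeta|)^{q-1}$, and $\sup_t\E|\bar w_t(0)|^q<\infty$ by \eqref{2.4}. So \eqref{3.2} and the inequalities of H\"older and Minkowski give
\[
|f(w)-f(w')|\le C\|w-w'\|_1(1+\|w\|_1+\|w'\|_1)^{q-1}.
\]
Since $\|P_Tw-P_T(Y_0\delta_0)\|_1\to0$, it follows that $f(w)=\hat f(Y_0)$, where $\hat f(z)=f(z\delta_0)$ is continuous. If $z$ is interior to $\K$, then $S$ is not constant under $\P_{z\delta_0}$, so $\hat f(z)>F(|z|)$ by Jensen's inequality. On the other hand, for any summable initial state,
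\[
\hat f(Y_t)=\E\{F(S_\infty)\,|\,\F_t\}\longrightarrow F(S_\infty)\quad\text{a.s.}
\]
Thus $\hat f(Y_\infty)=F(|Y_\infty|)$, and so $Y_\infty\in\partial\K$ a.s.
\end{proof}

\begin{theorem}\label{t3.1}
There is $\gamma_c(\rho)\in[0,\infty]$ such that, for every summable initial state with $U_0V_0>0$, the types coexist if $\gamma<\gamma_c(\rho)$ and do not coexist if $\gamma>\gamma_c(\rho)$.
\end{theorem}

\begin{proof}
Take $r=t$ and $\gamma'>\gamma$ in \eqref{3.1}. The real part of the right side is non-negative. By \eqref{3.2}, $f_t(w)$ is therefore non-decreasing in the rate, and so is $f(w)$. Since $\Psi$ does not depend on the rate, Lemma \ref{l3.2} shows that coexistence at one rate implies coexistence at all smaller rates. By Proposition \ref{p3.1}, the answer does not depend on the initial state.
\end{proof}

\section{Loss of one type at high rates}

In this section and the next two, $w$ denotes the flat solution. We first show that a power of $h$ grows at a single site, whatever the neighbouring sites do.

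\begin{lemma}\label{l4.1}
There is $c_0=c_0(\rho)>0$ with the following property. Let $q>p$ and $g=h^{q/p}$. Then for every bounded stopping time $\sigma$ and every $x$,
\[
\E g(w_\sigma(x))\ge\big(c_0\gamma(q-p)-q\big)\,\E\int_0^\sigma g(w_s(x))\,ds .
\]
\end{lemma}

\begin{proof}
Apply It\^o's formula to the smooth function $g_\delta(z)=g(z+(\delta,\delta))$. We have $\Delta w(x)\ge-w(x)$ in each coordinate. By \eqref{2.2}, the first order term is therefore at least $-qg_\delta$. Since $h$ is harmonic, the second order term is
\[
\frac{\gamma q(q-p)}{2p^2}\,uv\,\big[h^{q/p-2}(h_u^2+2\rho h_uh_v+h_v^2)\big](z+(\delta,\delta))\ge0 .
\]
By \eqref{2.1}, in the interior of $\K$ its limit as $\delta\to0$ is at least $c\gamma(q-p)g(z)|z|^2/(uv)$, and $|z|^2\ge uv$. On $\partial\K$ we have $g=0$. Take expectations and let $\delta\to0$. Fatou's lemma applies to the second order term and dominated convergence to the others.
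\end{proof}

\begin{theorem}\label{t4.1}
If $p<1+2/d$, then
\[
\gamma_c(\rho)\le\frac{1+2/d}{c_0(1+2/d-p)}<\infty .
\]
\end{theorem}

\begin{proof}
Let $\gamma$ exceed this bound. Choose $q\in(p,1+2/d)$ with $c_0\gamma(q-p)>q$. For $T\ge1$ and $K>2$, put
\[
D=\{x:|x|\le\sqrt T\},\quad M_s=|P_{2T-s}w_s(0)|,\quad\sigma=T\wedge\inf\{s:M_s\ge K\}.
\]
Then $M$ is a non-negative martingale with $M_0=2$, so $\P\{\sigma<T\}\le2/K$. The lower bound on the heat kernel gives
\[
\sum_{x\in D}g(w_\sigma(x))\le C\Big(\sum_{x\in D}|w_\sigma(x)|\Big)^q\le C(KT^{d/2})^q .
\]
Sum Lemma \ref{l4.1} over $D$ and use translation invariance. We obtain
\[
\frac1T\int_0^T\E[g(w_s(0))\wedge1]\,ds\le\frac2K+CK^qT^{(q-1)d/2-1},
\]
where $C$ does not depend on $K$ or $T$. Let $T\to\infty$ and then $K\to\infty$. The left side tends to zero. Now $g\ge c(u\wedge v)^q$, and the variables $|w_s(0)|$ are uniformly integrable by \eqref{2.4}. Hence $T^{-1}\int_0^Tm(s)\,ds\to0$, and Proposition \ref{p3.1}(ii) applies.
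\end{proof}

\section{Moment bounds and coexistence}

\begin{lemma}\label{l5.1}
If $\sup_t\E|w_t(0)|^q<\infty$ for some $q>p$, then the types coexist for every summable initial state with $U_0V_0>0$.
\end{lemma}

\begin{proof}
By \eqref{2.3} and \eqref{2.1}, for every $K>0$,
\[
h(1,1)=\E h(w_t(0))\le CK^{p-1}m(t)+CK^{p-q}\E|w_t(0)|^q .
\]
Taking $K$ large shows that $\inf_tm(t)>0$. Apply Proposition \ref{p3.1}(i).
\end{proof}

Let $q=p+\epsilon$ with $0<\epsilon\le(2-p)/2$. Fix $T$ and put
\[
R=\sup_{t\le T}\E|w_t(0)|^q<\infty .
\]
For a given $t\le T$ write
\[
Z_s=P_{t-s}w_s(0),\qquad M_s=|Z_s|,\qquad M_s^*=\sup_{r\le s}M_r .
\]
By Jensen's inequality, $\E|P_rw_s(y)|^q\le R$ for all $r$, $y$ and $s\le T$. The constants below do not depend on $\epsilon$, $t$ or $T$.

\begin{lemma}\label{l5.2}
For $s\le t\le T$ we have
\begin{equation}\label{5.1}
\E[h(Z_s)|Z_s|^\epsilon]\le C(1+\epsilon R)
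\end{equation}
and
\begin{equation}\label{5.2}
\E|w_t(0)|^q\le C+C\gamma\int_0^t\sum_yk_{t-s}(y)^2\,\E\big[u_s(y)v_s(y)(M_s^*)^{q-2}\big]\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Since $\cos q\phi\ge\cos p\phi-\epsilon|\phi|$, we have $h|\Lambda|^\epsilon\le\re\Lambda^q+2\epsilon|\Lambda|^q$ on $\K$. By Lemma \ref{l2.1}, $\E\Lambda(Z_s)^q=\Lambda(1,1)^q$. This proves \eqref{5.1}.

For \eqref{5.2}, apply It\^o's formula to
\[
M^2(M^*)^{q-2}+\frac{2-q}q(M^*)^q .
\]Its derivative in $M^*$ vanishes on $\{M=M^*\}$, so its drift is $(M^*)^{q-2}d\<M\>$. It dominates $(2-q)q^{-1}M^q$, and $M_t=|w_t(0)|$.
\end{proof}

Since $M_s^*\ge k_{t-s}(y)|w_s(y)|$, \eqref{2.1} gives
\begin{equation}\label{5.3}
k_{t-s}(y)^2u_s(y)v_s(y)(M_s^*)^{q-2}\le Ck_{t-s}(y)^q\,h(w_s(y))|w_s(y)|^\epsilon .
\end{equation}
We shall also use
\begin{equation}\label{5.4}
\sum_yk_r(y)^q\le C(1+r)^{-d(q-1)/2}.
\end{equation}

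\begin{theorem}\label{t5.1}
We always have $\gamma_c(\rho)>0$. If $p>1+2/d$, then $\gamma_c(\rho)=\infty$.
\end{theorem}

\begin{proof}
The quadratic variation of $M$ gives
\[
\E|w_t(0)|^2\le4+\gamma\int_0^tk_{2r}(0)\,\E|w_{t-r}(0)|^2\,dr .
\]
Since $d\ge3$, the second moments are bounded for small $\gamma$, and Lemma \ref{l5.1} applies with $q=2$.

If $p>1+2/d$, the right side of \eqref{5.4} is integrable uniformly in $\epsilon$. Then \eqref{5.1}--\eqref{5.3} give $R\le C+C\gamma(1+\epsilon R)$. For any $\gamma$ we may choose $\epsilon$ with $C\gamma\epsilon\le1/2$. This bounds $R$ independently of $T$, and Lemma \ref{l5.1} applies again.
\end{proof}

\section{The critical correlation}

Assume now that $p=1+2/d$, and fix $\gamma<\infty$. Constants may depend on $\gamma$. The integral of \eqref{5.4} is now of order $1/\epsilon$, so the last proof works only for small $\gamma$. We shall improve \eqref{5.3} by showing that one site rarely dominates its surroundings on all scales at once. We begin with estimates on bridges.

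\begin{lemma}\label{l6.1}
For all $r,s\ge0$ and $y,z\in\Z^d$,
\begin{equation}\label{6.1}
k_r(y)k_s(z-y)\le C(1+r\wedge s)^{-d/2}k_{r+s}(z).
\end{equation}
If $r>0$, $|y|_\infty\le r$ and $0\le s\le r$, then
\begin{equation}\label{6.2}
\sum_z\Big[\frac{k_s(z-y)k_{r-s}(z)}{k_r(y)}\Big]^p\ge\frac c{1+s},\qquad\partial_r\log k_r(y)\le C .
\end{equation}
\end{lemma}

\begin{proof}
The coordinates of the walk are independent, so we consider one of them. Take a bridge of duration $t$ and displacement $l\ge0$. Let $N^\pm$ be its numbers of upward and downward jumps, and put $N=N^++N^-$ and $\mu=t/(2d)$. Then $\P\{N^-=n\}$ is proportional to $\mu^{2n}/(n!(n+l)!)$. Shifting the index gives
\[
\E[N^+N^-]=\mu^2,\qquad\E[(1+N^+)^{-1}(1+N^-)^{-1}]\le\mu^{-2}.
\]
Hence $\E N\le2\mu+l$ and $\E(1+N)^{-1/2}\le\mu^{-1/2}$.

Given $N^\pm$, the displacement at time $\lambda t$ is the difference of independent binomial variables with parameters $(N^\pm,\lambda)$. Its largest atom is at most $C[(1+N)\lambda(1-\lambda)]^{-1/2}$. Averaging gives \eqref{6.1}. Its conditional mean is $\lambda l$, so its variance is at most $\lambda\E N$. If $l\le t$, this is at most $C\lambda t$. Thus the bridge in \eqref{6.2} puts half of its mass on $C(1+s)^{d/2}$ sites, and H\"older's inequality gives the first bound. Finally, the logarithmic time derivative of the one-dimensional kernel is $\E N/t-1/d\le l/t$.
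\end{proof}

Fix $t$, and keep the notation $Z_s=P_{t-s}w_s(0)$. Let $\Q$ be the probability measure with density $h(Z_t)/h(1,1)$. We write $\Q[\,\cdot\,]$ for its expectation. Put $\pi_s=k_{t-s}$ and
\[
\xi_s(y)=\frac{\pi_s(y)w_s(y)}{|Z_s|},\qquad n_s=\frac1{h(Z_s)}\sum_yh(\pi_s(y)w_s(y)).
\]
Note that $|\xi_s(y)|\le1$ and $\sum_yh(\xi_s(y))\le Cn_s$.

\begin{lemma}\label{l6.2}
We have $n_s\le C$. If $\sigma$ is a stopping time and $s\le t$, then on $\{\sigma\le s\}$,
\begin{equation}\label{6.3}
\frac{c\max_{|y|_\infty\le t-\sigma}h(\xi_\sigma(y))}{1+s-\sigma}\le\Q[n_s|\F_\sigma]\le\frac C{1+s-\sigma}+\frac C{1+t-s}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{2.3},
\[
\Q[n_s|\F_\sigma]=\frac1{h(Z_\sigma)}\sum_yh\big(\pi_s(y)P_{s-\sigma}w_\sigma(y)\big).
\]
Write $Z_\sigma=(z_1,z_2)$ and suppose, by symmetry, that $z_1\le z_2$. Then $h(Z_\sigma)\ge cz_1z_2^{p-1}$, while $h(u,v)\le Cuv^{p-1}$ on all of $\K$. The sum is therefore at most
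\[
Cz_1\max_y\big[\pi_s(y)P_{s-\sigma}v_\sigma(y)\big]^{p-1}.
\]
Since $p-1=2/d$, \eqref{6.1} gives the upper bound. The case $\sigma=s$ gives $n_s\le C$. For the lower bound, $h$ is increasing by \eqref{2.2}, so we may discard all of $w_\sigma$ except its value at one site $y$. Then use homogeneity and \eqref{6.2}.
\end{proof}

Let $X_s=\log|\Lambda(Z_s)|$ and $A=\<X\>$. By Lemma \ref{l2.1}, $X$ is a $\P$-local martingale orthogonal to $\arg\Lambda(Z)$. So $d\<X,h(Z)\>=p\,h(Z)\,dA$. By Girsanov's theorem,
\begin{equation}\label{6.4}
X_s=X_0+\beta_s+pA_s ,
\end{equation}
where $\beta$ is a $\Q$-local martingale with $\<\beta\>=A$. By \eqref{2.1},
\begin{equation}\label{6.5}
dA_s\le C\sum_yh(\xi_s(y))|\xi_s(y)|^{2-p}\,ds\le Cn_s\,ds .
\end{equation}
Thus \eqref{6.3} gives, for stopping times $\sigma\le t$,
\begin{equation}\label{6.6}
\Q[A_t-A_\sigma|\F_\sigma]\le C_1\log(2+t-\sigma).
\end{equation}

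We next show that the part of this expectation produced by large $\xi$ comes from rare events. Put $s_j=t-2^j$ and $D_j=\{y:|y|_\infty\le2^j\}$. Let
\[
\alpha_j=\int_{s_{j+1}}^{s_j}\sum_{y\in D_j}h(\xi_s(y))|\xi_s(y)|^{2-p}\,ds ,
\]
and let $\alpha_j'$ be the same expression with the sum over $y\notin D_j$.

\begin{lemma}\label{l6.3}
Let $j\ge1$, $2^{j+2}\le t$ and $0<\eta<1$. There is an event $E_j$ such that
\[
\Q(E_j|\F_{s_{j+2}})\le\frac C{\eta j},\qquad\Q[\alpha_j1_{E_j^c}|\F_{s_{j+2}}]\le C\eta^{(2-p)/p}.
\]
\end{lemma}

\begin{proof}
Let
\[
\sigma=s_j\wedge\inf\Big\{s\ge s_{j+1}:\max_{y\in D_j}h(\xi_s(y))\ge\eta\Big\},\qquad E_j=\{\sigma<s_j\}.
\]
The upper bound in \eqref{6.3} gives
\begin{equation}\label{6.7}
\Q\Big[\int_{s_{j+1}}^{s_{j-1}}n_s\,ds\,\Big|\,\F_{s_{j+2}}\Big]\le C .
\end{equation}
On $E_j$, the lower bound in \eqref{6.3} gives $\Q[\int_\sigma^{s_{j-1}}n_s\,ds\,|\,\F_\sigma]\ge c\eta j$. This proves the first assertion.

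For the second, we apply It\^o's formula under $\P$ on $[s_{j+1},\sigma]$ to
\[
G_s=e^{-pX_s}\sum_{y\in D_j}\pi_s(y)^{2p}h(w_s(y))^2 .
\]
The function $h^2$ is $C^2$ on $\K$, since $2p>2$. Below, sums are over $D_j$ and $\xi=\xi_s(y)$. The drift of $G$ has four parts.
\begin{itemize}
\item By \eqref{2.1}, the second order terms of $h^2$ give at least $c|Z|^p\sum h(\xi)|\xi|^p$.
\item By \eqref{2.2} and \eqref{6.2}, the migration and the time derivative of $\pi_s$ give at least $-C|Z|^p\sum h(\xi)^2$.
\item The drift of $e^{-pX}$ is non-negative.
\item Write $\xi=(\xi^1,\xi^2)$. The covariation of the two factors is bounded in modulus by $C|Z|^p\sum h(\xi)|\xi|^{p-1}\xi^1\xi^2\le C|Z|^p\sum h(\xi)^2$.
\end{itemize}
Suppose $\sigma>s_{j+1}$. Up to time $\sigma$ we have
\[
|Z_s|^p\sum h(\xi)^2\le\eta\,h(Z_s)n_s,\qquad0\le G_s\le C\eta\,h(Z_s).
\]
Localize, take the conditional expectation given $\F_{s_{j+1}}$, and divide by $h(Z_{s_{j+1}})$. Since $h(Z)\le C|Z|^p$, we get
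\[
\Q\Big[\int_{s_{j+1}}^\sigma\sum h(\xi)|\xi|^p\,ds\,\Big|\,\F_{s_{j+1}}\Big]\le C\eta+C\eta\,\Q\Big[\int_{s_{j+1}}^{s_j}n_s\,ds\,\Big|\,\F_{s_{j+1}}\Big].
\]
This is trivial if $\sigma=s_{j+1}$. Now condition on $\F_{s_{j+2}}$, and use \eqref{6.7} together with
\[
|\xi|^{2-p}\le\eta^{(2-p)/p}\big(1+\eta^{-1}|\xi|^p\big).\qedhere
\]
\end{proof}

For $s\ge\tau\ge1$, we measure the dominance of a site by
\[
e_s(y)=1\wedge\inf_{1\le r\le\tau}\frac{|w_s(y)|}{r^{d/2}|P_rw_{s-r}(y)|}.
\]

\begin{lemma}\label{l6.4}
For every $\theta\in(0,1)$ there is $\Theta<\infty$ with the following property. For each large integer $J$ there is an integer $J'\in(J,\Theta J]$ such that, with $\tau=2^{J'}$ and $\Omega'=\{\sum_{J\le j<J'}\alpha_j'\ge1\}$,
\[
\Q(e_t(0)>\theta\,|\,\F_{t-\tau})\le\theta+\Q(\Omega'|\F_{t-\tau}),\qquad t\ge\tau .
\]
\end{lemma}

\begin{proof}
Let $\kappa>0$ be a constant to be fixed at the end, independently of all other parameters. For $\delta\in(0,1)$ put $J_i=\lfloor(1+\delta)^iJ\rfloor$ and $\mathcal G_i=\F_{s_{J_i}}$. Call the block $i$ \emph{bad} if
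\[
\sum_{J_i\le j<J_{i+1}}\alpha_j>\kappa(J_{i+1}-J_i),
\]
and \emph{good} otherwise. This event belongs to $\mathcal G_i$. As time runs, the blocks are met in decreasing order of $i$. By Lemma \ref{l6.3}, for large $J$,
\[
\Q(\text{block $i$ is bad}\,|\,\mathcal G_{i+2})\le C\delta/\eta+C\eta^{(2-p)/p}/\kappa .
\]
Choose $\eta$ and then $\delta$ so that the right side is at most $1/4$.

Fix an integer $l$. Let $a_\nu$ be the conditional probability, given $\mathcal G_{i+l+1}$, that the first $\nu$ of the blocks $i+l-1,\dots,i$ are good. Then $a_0=1$, $a_1\ge3/4$ and $a_\nu\ge a_{\nu-1}-a_{\nu-2}/4$. Induction, as in the local lemma, gives $a_\nu\ge a_{\nu-1}/2$. So all $l$ blocks are good with conditional probability at least $2^{-l}$.

Make this trial for $i=(N-1)(l+1),\dots,l+1,0$, and put $J'=J_{N(l+1)}$. Given $\F_{t-\tau}$, all trials fail with probability at most $(1-2^{-l})^N$. Otherwise let $i$ be the first successful trial, and put $L=J_{i+l}$. Then $s_{J_i}$ is a stopping time. By \eqref{6.6}, the event
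\[
A_t-A_{s_{J_i}}>\kappa L
\]
has conditional probability at most $C(1+\delta)^{-l}/\kappa$. Choose $l$ and then $N$ so that these two probabilities are each at most $\theta/3$.

Outside these two events and $\Omega'$, \eqref{6.5} gives $A_t-A_{s_L}\le C_2\kappa L$ as soon as $\kappa J\ge1$. Here $C_2$ does not depend on $\kappa$. For each of the $N$ possible values of $L$, the exponential martingale inequality gives
\[
\Q\big(\beta_t-\beta_{s_L}\ge C_2\kappa L,\ A_t-A_{s_L}\le C_2\kappa L\,\big|\,\F_{t-\tau}\big)\le e^{-C_2\kappa J/2}.
\]
For large $J$ these bounds add up to at most $\theta/3$. In the remaining case, \eqref{6.4} gives $X_t-X_{s_L}\le3C_2\kappa L$. Fix $\kappa$ by $e^{3C_2\kappa}=2^{d/4}$. Taking $r=2^L$ in the definition of $e_t(0)$, we find $e_t(0)\le C2^{-dJ/4}\le\theta$ for large $J$.
\end{proof}

\begin{lemma}\label{l6.5}
For every sufficiently small $\theta>0$ there is $\tau\ge e$ such that $\epsilon=\theta/\log\tau$ and $q=p+\epsilon$ satisfy
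\[
\E\big[h(w_t(0))|w_t(0)|^\epsilon e_t(0)^{2-q}\big]\le C\theta^{(2-p)/2}(1+\epsilon R),\qquad\tau\le t\le T .
\]
The number $\tau$ does not depend on $T$, and $C$ depends on neither $\theta$ nor $T$.
\end{lemma}

\begin{proof}
Take $\tau$ from Lemma \ref{l6.4}, with $J$ large. Put $s=t-\tau$ and $\theta_1=\theta^{(2-p)/2}$. For small $\theta$, \eqref{6.6} and Khasminskii's lemma give $\Q[e^{16\epsilon(A_t-A_s)}|\F_s]\le2$. By \eqref{6.4} and the Cauchy--Schwarz inequality,
\[
\Q\big[(|Z_t|/|Z_s|)^{2\epsilon}\,\big|\,\F_s\big]\le C .
\]
Since $2(2-q)\ge2-p$, a second use of that inequality bounds the expectation in the lemma by
\[
C\,\E\Big[h(Z_s)|Z_s|^\epsilon\,\Q[e_t(0)^{2-p}|\F_s]^{1/2}\Big].
\]
By Lemma \ref{l6.4}, the square root is at most $C\theta_1+\Q(\Omega'|\F_s)/\theta_1$. The first term contributes at most $C\theta_1(1+\epsilon R)$, by \eqref{5.1}.

For the second term, Markov's inequality and \eqref{2.3} give
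\[
h(Z_s)\Q(\Omega'|\F_s)\le C\int_{2^J}^\tau\sum_{|y|_\infty>r/2}k_r(y)^p|P_{\tau-r}w_s(y)|^p\,dr .
\]
By H\"older's inequality, $\E[|P_{\tau-r}w_s(y)|^p|Z_s|^\epsilon]\le R$. Also $\sum_{|y|_\infty>r/2}k_r(y)\le Ce^{-cr}$. So the second term contributes at most $CR\exp(-c2^J)/\theta_1$. Since $\epsilon\ge\theta/(\Theta J)$, this is at most $\theta_1\epsilon R$ for large $J$.
\end{proof}

\begin{theorem}\label{t6.1}
If $p=1+2/d$, then $\gamma_c(\rho)=\infty$.
\end{theorem}

\begin{proof}
Take $\theta$, $\tau$ and $\epsilon$ as in Lemma \ref{l6.5}. Let $\tau\le s\le t-\tau$ and $1\le r\le\tau$. By \eqref{6.1},
\[
M_s^*\ge M_{s-r}=\sum_zk_{t-s+r}(z)|w_{s-r}(z)|\ge c\,r^{d/2}k_{t-s}(y)|P_rw_{s-r}(y)| .
\]
Hence $M_s^*\,e_s(y)\ge c\,k_{t-s}(y)|w_s(y)|$. For these $s$, the bound \eqref{5.3} therefore holds with the extra factor $e_s(y)^{2-q}$, and we apply Lemma \ref{l6.5} at the site $y$. For the other $s$ we use \eqref{5.3} and \eqref{5.1}.

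The right side of \eqref{5.4} is $C(1+r)^{-1-d\epsilon/2}$. Its integral is at most $C/\epsilon$ over $[0,\infty)$, and at most $C\log\tau$ over any interval of length $\tau$. So \eqref{5.2} gives
\[
R\le C+C\big(\log\tau+\epsilon^{-1}\theta^{(2-p)/2}\big)(1+\epsilon R).
\]
The coefficient of $R$ on the right is $C(\theta+\theta^{(2-p)/2})$, which is at most $1/2$ for small $\theta$. Thus $R$ is bounded independently of $T$. Lemma \ref{l5.1} gives coexistence, and $\gamma$ was arbitrary.
\end{proof}

By \eqref{1.3}, $p<1+2/d$ holds if and only if $\rho>\cos(2\pi/(d+2))$. Theorems \ref{t3.1}, \ref{t4.1}, \ref{t5.1} and \ref{t6.1} therefore prove our main result.

\begin{theorem}\label{t6.2}
Let $d\ge3$ and $0<\rho<1$, and let the initial state be summable with $U_0V_0>0$.

{\rm(i)} If $\rho\le\cos(2\pi/(d+2))$, the types coexist for every $\gamma>0$.

{\rm(ii)} If $\rho>\cos(2\pi/(d+2))$, there is $\gamma_c(\rho)\in(0,\infty)$, independent of the initial state, such that they coexist for $\gamma<\gamma_c(\rho)$ and do not coexist for $\gamma>\gamma_c(\rho)$.
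\end{theorem}

\section{Conditional log-Laplace functionals at full correlation}

The relation between the case $\rho=1$ and the parabolic Anderson model is the subject of \cite{GM22}, and we claim no priority for it. We give a short argument which completes \eqref{1.2} and in which the method of \cite{LWX05} applies directly.

Let $\rho=1$ and let $w$ be a summable solution. Then $b_t=u_t-v_t=P_tb_0$ is deterministic. The function $\iota=\frac12(\Delta|b|-\partial_t|b|)$ is non-negative, and $\int_0^\infty\<\iota_s,1\>\,ds\le\|b_0\|_1/2$. Put $\chi=u\wedge v=(u+v-|b|)/2$, so that $uv=\chi^2+|b|\chi$. On an enlarged space, the noise splits into two independent families $W$ and $W'$ of standard Brownian motions with
\[
d\chi=(\Delta\chi+\iota)\,dt+\sqrt\gamma\,\chi\,dW+\sqrt{\gamma|b|\chi}\,dW' .
\]
Let $\psi$ be the non-negative solution of the backward It\^o equation
\[
\psi_{r,t}=1+\int_r^t\Big[\Delta\psi_{s,t}-\frac\gamma2|b_s|\psi_{s,t}^2\Big]ds+\sqrt\gamma\int_r^t\psi_{s,t}\cdot dW_s .
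\]
It is dominated by the solution $\mathcal Z_{r,t}$ of the same equation without the quadratic term.

\begin{lemma}\label{l7.1}
For $r\le t$ we have a.s.
\[
\E\{e^{-\<\chi_t,1\>}\,|\,W,\F_r\}=\exp\Big\{-\<\psi_{r,t},\chi_r\>-\int_r^t\<\psi_{s,t},\iota_s\>\,ds\Big\}.
\]
\end{lemma}

\begin{proof}
As in \cite{LWX05}, it suffices to test both sides against a bounded $\F_r$-measurable variable times the exponential martingale of $\int_r\<\alpha_s,dW_s\>$. Here $\alpha$ is deterministic, bounded and compactly supported. The change of measure adds the drifts $\sqrt\gamma\alpha\chi$ and $\sqrt\gamma\alpha\psi$ to the two equations. Take independent copies of the resulting processes and differentiate
\[
\E\exp\Big\{-\<\psi_{s,t},\chi_s\>-\int_s^t\<\psi_{s',t},\iota_{s'}\>\,ds'\Big\}
\]
in $s$, as in Lemma \ref{l3.1}. Each equation contributes the exponential times
\[
-\<\psi,\Delta\chi+\iota+\sqrt\gamma\alpha\chi\>+\frac\gamma2\<\psi^2,\chi^2+|b|\chi\>,
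\]
and the two contributions have opposite signs. So the expectation is the same at $s=r$ and at $s=t$.
\end{proof}

The mean-one martingale $t\mapsto\mathcal Z_{0,t}(0)$ has the one-dimensional distributions of the flat parabolic Anderson model at a site. By \cite{GH07}, there is $\gamma_*\in(0,\infty)$ such that it is uniformly integrable for $\gamma<\gamma_*$ and tends to zero for $\gamma>\gamma_*$.

\begin{theorem}\label{t7.1}
Let $\rho=1$ and $U_0V_0>0$. The types coexist if $\gamma<\gamma_*$ and do not coexist if $\gamma>\gamma_*$.
\end{theorem}

\begin{proof}
Let $\gamma>\gamma_*$. For fixed $r$, we have $\<\psi_{r,t},\chi_r\>\le\<\mathcal Z_{r,t},\chi_r\>\to0$ in probability as $t\to\infty$. The integral in Lemma \ref{l7.1} has mean at most $\int_r^\infty\<\iota_s,1\>\,ds$. Letting $r\to\infty$ shows that $\<\chi_t,1\>\to0$ in probability. Since $\|b_t\|_1\to|U_0-V_0|$, we get $U_\infty\wedge V_\infty=0$ a.s.

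Let $\gamma<\gamma_*$. The sum $a=u+v$ has quadratic variation $\gamma(a^2-b^2)\,dt$ at each site. For an independent copy of $\mathcal Z$ and $\lambda>0$, the same differentiation shows that $\E\exp\{-\lambda\<\mathcal Z_{s,t},a_s\>\}$ is non-increasing in $s$. Hence
\[
\E S_\infty\ge\lambda^{-1}\E\big[1-e^{-\lambda S_\infty}\big]\ge\lambda^{-1}\E\big[1-e^{-\lambda\<\mathcal Z_{0,\infty},a_0\>}\big].
\]
The right side tends to $S_0$ as $\lambda\to0$. Since $U_t-V_t$ is constant, it follows that $\E[U_\infty\wedge V_\infty]\ge U_0\wedge V_0>0$.
\end{proof}

\end{document}
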